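\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{The Magnetic Screening Mass in Thermal QCD from the Chern-Simons Gap Equation at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the two-loop pole mass of the gluon in three-dimensional SU($N$) Yang-Mills-Chern-Simons theory, and use it to take the self-consistent Chern-Simons determination of the magnetic screening mass to second order. Unlike its counterpart in the non-linear sigma model, the two-loop gap equation is ultraviolet finite and contains no renormalisation scale. Its solution is $m\approx1.759\frac{g^2N}{2\pi}T$, about $10\%$ above the one-loop value.
\end{abstract}

\maketitle

Static chromomagnetic fields in hot QCD are governed by three-dimensional Yang-Mills theory with coupling $g_3^2=g^2T$, whose ordinary loop expansion fails in the infrared \cite{linde}. Their screening mass can be estimated by adding a gauge-invariant mass term, subtracting it one loop order later, and requiring that the pole of the propagator does not move.

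Von Hippel and Horgan \cite{vhh} did this at one loop with the Chern-Simons term \cite{djt} and found $m\approx1.604\,g_3^2N/2\pi$. At two loops, the available result uses the non-linear sigma model as the mass term \cite{eberlein,blps}. That gap equation is ultraviolet divergent, so its solution depends on a subtraction scheme and a scale.

The Chern-Simons term does not have this defect, because Yang-Mills-Chern-Simons theory is finite \cite{gmr}. Its one-loop self-energy is known \cite{djt,pr}, as is the large-mass limit at two loops \cite{gmr}. To our knowledge the two-loop pole mass has not been computed. In this paper we show that it is
\begin{equation}
M=m\left(1+a_1u+a_2u^2+\dots\right),\qquad u=\frac{g_3^2N}{4\pi m},\qquad a_1=\tfrac{27}{8}\ln3-\tfrac12,\qquad a_2\approx1.094,
\label{pole}
\end{equation}
with $a_2$ given exactly in Eq.~(\ref{a2}), and we solve the resulting gap equation.

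\section{Methods}

\emph{Gap equation.} With $\mu=im$ and $m>0$, the Euclidean Lagrangian is
\begin{equation}
\mathcal L=\tfrac12F^a\cdot F^a-\mu\mathcal L_{CS}(A),\qquad
\mathcal L_{CS}=\tfrac12A^a\cdot\nabla\times A^a+\tfrac{g_3}{6}f^{abc}A^a\cdot A^b\times A^c ,
\end{equation}
where $F^a=\nabla\times A^a+\frac{g_3}2f^{abc}A^b\times A^c$. The resummation replaces $m$ by $(1-\eta)m$ and $g_3^2$ by $\eta g_3^2$, expands in $\eta$, and sets $\eta=1$ \cite{jp}. Equation (\ref{pole}) then reads
\begin{equation}
M/m=1+\eta(a_1u-1)+\eta^2a_2u^2+O(\eta^3),
\label{eta}
\end{equation}
so the two-loop gap equation $M=m$ is
\begin{equation}
a_1u+a_2u^2=1 .
\label{gap}
\end{equation}
Dropping $a_2$ gives the result of \cite{vhh}.

\emph{First-order form.} The calculation is much shorter in variables of the kind used for self-dual models and for Chern-Simons descriptions of Yang-Mills theory \cite{dj,ast}. Replace $\frac12F^2$ by $\mu\phi\cdot F-\frac12\mu^2\phi^2$, with $\phi$ an auxiliary adjoint vector, and put $A=\mathcal A+\phi$. This gives
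\begin{equation}
\mathcal L/\mu=-\mathcal L_{CS}(\mathcal A)+\tfrac12\phi^a\cdot(\nabla\times\phi^a-\mu\phi^a)
+g_3f^{abc}\left(\tfrac12\mathcal A^a+\tfrac v6\phi^a\right)\cdot\phi^b\times\phi^c
\end{equation}
with $v=2$. We keep $v$ free until the end, as a check. The pole position is gauge independent \cite{kkr}, and we choose $\nabla\cdot\mathcal A=0$.

Measure momenta in units of $\mu$, so that the mass shell is $p^2=1$. Let $c(k)$ be the matrix $ik\times$. The propagators of $\phi$ and $\mathcal A$ are
\begin{equation}
\Delta(k)=\frac{n(k)}{k^2-1},\qquad n(k)=1+c(k)-kk^T,\qquad C(k)=-\frac{c(k)}{k^2}.
\end{equation}
On a helicity state $c(k)=\lambda=\pm\sqrt{k^2}$, so $\Delta=1/(\lambda-1)$ and $C=-1/\lambda$. On the longitudinal state $\Delta=-1$ and $C=0$.

The vertices $\mathcal A^3$, $\mathcal A\phi^2$ and $\phi^3$ are $f^{abc}\epsilon_{ijk}$ times $-1$, $1$ and $v$. To our order ghosts appear only in the one-loop self-energy of $\mathcal A$, where they cancel the $\mathcal A$ loop. Each loop supplies a factor $u$ and an integral
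\[
\int_kf(k^2)=\frac2\pi\int_0^\infty d\kappa\,\kappa^2f(-\kappa^2),\qquad \int_k\frac1{k^2-1}=1 .
\]

Let $u\Pi_1+u^2\Pi_2$ be the irreducible self-energy of $\phi$, and $u\Pi_{\rm mix}$ its mixing with $\mathcal A$. The pole solves $\lambda-1+u\Pi_1+u^2(\Pi_2+\Pi_{\rm mix}^2/\lambda)=0$. Hence, with all functions taken at $\lambda=1$,
\begin{equation}
a_1=-\Pi_1,\qquad a_2=-\Pi_2-\Pi_{\rm mix}^2+\Pi_1\,\partial_\lambda\Pi_1 .
\label{shift}
\end{equation}
On shell, the projector on the physical helicity is $n(p)/2$.

\emph{Regularisation.} We contract all indices in three dimensions and continue the scalar integrals to $d=3-2\varepsilon$. This is regularisation by dimensional reduction \cite{siegel}. Transversality of the gluon self-energy and gauge independence of the pole follow from algebraic identities between integrands and from shifts of loop momenta, so both are preserved. Two possible effects of the $2\varepsilon$ extra field components have to be excluded.

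The first is ultraviolet. In the original variables the two-loop self-energy diverges only logarithmically, and one-loop graphs have no ultraviolet poles. The only ambiguity is therefore a constant, which is determined by the theory at $m=0$. That theory is $d$-dimensional Yang-Mills theory with $2\varepsilon$ adjoint scalars. Transversality fixes the constant along the $d$ directions. The scalars enter our projector with weight $\varepsilon$, so they matter only if their two-loop mass has a pole.

To see that it has none, give the scalars a constant commuting background. In background Feynman gauge this adds extra components to the momenta, and these are conserved at the vertices. The graphs with two cubic vertices then have numerators proportional to the sum of their three denominators, as in the two-loop thermal pressure. The two-loop potential is thus a sum of products of one-loop tadpoles, which are finite at $d=3$.

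The second effect is infrared. The extra components of $\mathcal A$ acquire a one-loop mass, which would multiply an infrared pole in the graph $I_4$ below. This mass term does not exist in three dimensions, and we subtract it. All graphs are then infrared convergent, so terms of order $\varepsilon$ contribute only through ultraviolet poles.

\emph{Scalar integrals.} Write $x=k^2=\lambda^2$ and $t=x-1$. Let $b_2$ be the scalar bubble with two massive lines, and $b_1$ the bubble with one massive and one massless line. Let $w_2$ and $w_1$ be the angular averages of $1/((p-k)^2-1)$ and $1/(p-k)^2$. In three dimensions
\begin{equation}
b_j=\frac{{\rm artanh}(\lambda/j)}{\lambda}=\int_j^\infty\frac{ds}{s^2-x},\qquad
w_j=\frac{{\rm artanh}(j/\lambda)}{j\lambda}.
\label{bw}
\end{equation}
With one exception, all our integrals reduce to $\langle f\rangle_{bw}=\int_kf(x)\,b\,w$, where $b$ or $w$ may be absent. Poles at $x=0$ either cancel in the complete integrand or give scaleless integrals, so we omit the polar part from each term. The values are listed in Table~\ref{int}, with
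\begin{gather*}
\ell=\ln3,\qquad L=\ln2,\qquad B=\ell/2,\qquad \Lambda=\tfrac1{4\varepsilon}+\ln\tfrac{\bar\mu}m+\tfrac12,\\
S=3L-1-\Lambda,\quad S'=\tfrac32\ell-1-\Lambda,\quad S''=L-1-\Lambda,\quad U=\ell-\Lambda,\quad U'=L-\Lambda .
\end{gather*}
Here $\bar\mu$ is the $\overline{\rm MS}$ scale. The last line lists the on-shell sunset integrals with three, two and one massive lines, and the vacuum sunsets with three and two, from Eq.~(11) of \cite{rajantie}.

\begin{table}[h]
\caption{The integrals $\langle f\rangle$. The infrared-divergent on-shell bubble $B_0$ cancels within each graph.}
\label{int}
\renewcommand{\arraystretch}{1.4}
$\begin{array}{c|ccccccc}
 &1&x&x^2&1/x&1/x^2&1/t&1/t^2\\ \hline
b_2w_2&S&\frac43S+1&\frac{16}5S+\frac{238}{75}&\frac14-\frac L2&&V&\frac\ell3-\frac{L+V}2\\
b_1w_2&S'&\frac32\ell-\frac23-\frac43\Lambda&\frac{33}{10}\ell-\frac{34}{25}-\frac{16}5\Lambda&\frac12-\frac34\ell&&&\\
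b_2w_1&S'&\frac32\ell-\frac23-\frac13\Lambda&\frac{33}{10}\ell-\frac{34}{25}-\frac15\Lambda&L-\frac34\ell&&&\\
b_1w_1&S''&\frac13(S''-1)&\frac15S''-\frac{22}{75}&-L&-\frac L3-\frac16&&\\
b_2&1&2&\frac{16}3&U'&&U&\frac16\\
b_1&0&0&0&-\Lambda&-\frac12&U'&\\
w_2&1&2&\frac{16}3&0&0&B&-\frac16\\
w_1&0&0&0&0&0&B_0&\\
1&0&0&0&0&0&1&\frac12
\end{array}$
\end{table}

The convergent entries follow from the $s$-representation in (\ref{bw}) and from
\[
\int_k\frac{(1,\;w_2,\;w_1)}{s^2-x}=-\left(s,\;\tfrac12\ln\tfrac{s+2}s,\;\tfrac12\ln\tfrac{s+1}{s-1}\right).
\]
In particular, the substitution $s=(1+\tau)/(1-\tau)$ gives
\begin{equation}
V=\frac12\int_2^\infty\frac{ds}{s^2-1}\ln\frac{3s}{s+2}=\frac{\pi^2}{48}-\frac18{\rm Li}_2\!\left(\tfrac19\right)=0.191322 .
\label{V}
\end{equation}

For the divergent moments, put $\nu=1-2\varepsilon$. In $d$ dimensions the functions (\ref{bw}) obey
\begin{align*}
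x(x-4)\,\partial_x(b_2,w_2)&=(2-\tfrac x2-\varepsilon x)(b_2,w_2)-(\nu,\tfrac\nu2),\\
x(x-1)\,\partial_x(b_1,w_1)&=(\tfrac\nu2-\tfrac x2-\varepsilon x)(b_1,w_1)-(\tfrac\nu2,\tfrac\nu2).
\end{align*}
Integration by parts with the measure $x^{1/2-\varepsilon}dx$ yields
\begin{align*}
\langle x(x-4)f'+\nu(\tfrac32x-2)f\rangle_{b_2w_2}&=\nu\langle f\rangle_{w_2}+\tfrac\nu2\langle f\rangle_{b_2},\\
\langle x(x-1)f'+(\tfrac32\nu x-\tfrac12-\varepsilon)f\rangle_{b_1w_1}&=0\qquad(f\text{ polynomial}),\\
\langle(\tfrac52-3\varepsilon)x^2-(\tfrac{15}2-9\varepsilon)x+2\rangle&=-1\qquad(\text{for }b_1w_2\text{ and }b_2w_1).
\end{align*}
These also give $\langle x^3\rangle_{b_2w_2}=\frac{64}7S+\frac{7576}{735}$.

Two starting values remain. Momentum conservation gives $\langle x\rangle_{b_2w_1}+2\langle x\rangle_{b_1w_2}=3S'+1$. For $\langle x\rangle_{b_1w_2}$, split $b_1=\frac\pi{2\kappa}-\int_0^1\frac{ds}{s^2-x}$. The two pieces contribute $-\frac43(\Lambda-L+\frac13)$ and $\frac32\ell-\frac43L+\frac12$. At large $x$, the first piece has the correction factor $1+2\varepsilon/x$, and $w_2$ has the additional term $8\varepsilon/(9x^2)$. Against the pole these add $-\frac14(2+\frac89)$.

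The exception is the five-propagator integral with equal masses. Continuing Eq.~(69) of \cite{rajantie} to the mass shell gives, in our normalisation,
\begin{equation}
H=\frac1{\sqrt2}\int_0^1\frac{ds}{\sqrt{3-s^2}}\left[\frac1{2+s}\ln\frac{3(1+s)}{3+s}+\ln\left(1-\frac1{(2+s)^2}\right)\right]=-0.038738 .
\label{H}
\end{equation}
The integrand is smooth. Its values at the nodes of the five-point Gauss rule, without the factor $1/\sqrt2$, are $-0.148939$, $-0.095815$, $-0.044520$, $-0.010387$ and $0.007928$.

\section{Results}

\emph{One loop.} Define $(P\wedge Q)_{ij}=\epsilon_{iab}\epsilon_{jcd}P_{ac}Q_{bd}$. For $l+q=k$, with juxtaposed vectors denoting outer products,
\begin{align*}
n(l)\wedge n(q)&=2-l^2-q^2+(1-l\cdot q)\,c(k)+(l-q)(l-q)+(l\times q)(l\times q),\\
n(l)\wedge c(q)&=c(q)-(l\cdot q)\,c(l)-lq-ql .
\end{align*}
The loops $X=\int\Delta\wedge\Delta$ and $Y=\int\Delta\wedge C$ therefore have the helicity and longitudinal components
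\begin{align}
X&=hb_2+\xi,& X_L&=0,\nonumber\\
Y&=\frac{1+\lambda}{4x}\left(t^2b_1-x-1\right),& Y_L&=\frac t{2x}\left((x+1)b_1-1\right),
\label{XY}
\end{align}
where $h=\frac18(2-\lambda)(2+\lambda)^3$ and $\xi=\frac14\lambda^2+\lambda-1$.

We have $\Pi_1=-\frac{v^2}2X-Y$ and $\Pi_{\rm mix}=-\frac v2X$, and the self-energy of $\mathcal A$ is $-\frac12X$. At $v=2$ and $\lambda=1$,
\begin{equation}
\Pi_1=\tfrac12-\tfrac{27}4B,\qquad \partial_\lambda\Pi_1=\tfrac{27}4B-8,\qquad \Pi_{\rm mix}=-\tfrac14-\tfrac{27}8B .
\label{one}
\end{equation}
This reproduces $a_1$ and hence the mass of \cite{vhh}. The limit $X\simeq2\lambda$ at small $\lambda$ reproduces the shift of the Chern-Simons level by $N$ \cite{pr}.

\emph{Self-energy insertions.} Since all vertices are cubic, $\Pi_2$ consists of self-energy insertions and kite graphs. In an insertion, let $k$ be the momentum of the corrected line. Contracting the other line with $n(p)$ and averaging over angles uses the same algebra as (\ref{XY}). A massive line gives $\tilde X=hw_2+\xi/2$ and $\tilde X_L=0$. A massless line gives $\tilde Y$ and $\tilde Y_L$, which are $Y$ and $Y_L$ with $b_1$ replaced by $w_1$. Thus
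\begin{equation}
\Pi_2^{\rm ins}=-\tfrac14v^4I_1-\tfrac14v^2(2I_2+2I_3+I_5)-\tfrac14(I_4+2I_6),
\label{ins}
\end{equation}
where $I_1,\dots,I_6$ are obtained by applying $\int_k\sum_{\lambda=\pm\sqrt x}$ to
\[
\tilde XX\Delta^2,\quad \tilde XY\Delta^2,\quad \tilde XX\Delta C,\quad \tilde XXC^2,\quad \tilde YX\Delta^2,\quad \tilde YY\Delta^2 ,
\]
and $I_6$ also includes $\int_k\tilde Y_LY_L$.

There is one further source of order-$\varepsilon$ terms. Let $\perp$ denote components orthogonal to $k$. Inside a scalar integral, $l_\perp l_\perp$ averages to $\frac12l_\perp^2(1+\varepsilon\sigma)$, where $\sigma={\rm diag}(1,-1)$ with the first axis along $p_\perp$. This adds $\varepsilon\sigma b_2(4-x)^2/8$ to $X$ and $\varepsilon\sigma b_1t^2/(4x)$ to $Y$.

Because $\sigma$ reverses helicity, the factors $\Delta^2$, $\Delta C$ and $C^2$ in these terms become $-1/t$, $1/t$ and $-1/x$. The sums over $\tilde X$ and $\tilde Y$ become, respectively,
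\begin{align*}
\tfrac14(4-x)\left[(4-x)w_2+1\right]&=-\tfrac23+\tfrac{32}{15x}+\tfrac{128}{105x^2}+\dots,\\
\tfrac1{2x}\left[t^2w_1-x-1\right]&=-\tfrac4{3x}+\tfrac4{15x^2}+\dots
\end{align*}
Finally, $\varepsilon\int_kb_jf$ equals $-\frac14$ times the coefficient of $1/x$ in the large-$x$ expansion of $f$.

The upper part of Table~\ref{red} lists the integrands and these extra terms, using
\begin{gather*}
R_1=\tfrac1{32}\left(\tfrac{1458}{t^2}+\tfrac{729}t+x^3+35x^2-139x-473\right),\qquad
P_1=\tfrac1{16}\left(\tfrac{54}{t^2}+\tfrac{189}t+71-31x-x^2\right),\\
R_2=\tfrac1x+6+\tfrac3{16}x-\tfrac7{16}x^2,\qquad P_2=\tfrac1{16}\left(7x+1-\tfrac4x\right),\qquad \rho=-\tfrac{x+1}{t^2},\\
R_3=-\tfrac1{32}\left(\tfrac{729}t+x^3+25x^2-167x-39\right),\qquad P_3=-\tfrac1{16}\left(\tfrac{27}t+91-21x-x^2\right),\\
R_4=\tfrac8x+8-5x+\tfrac12x^2+\tfrac1{32}x^3,\qquad P_4=-\tfrac4x+5-\tfrac34x-\tfrac1{16}x^2,\\
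R_6=\tfrac1{8x^2}(3+4x-14x^2+4x^3+3x^4),\qquad P_6=-\tfrac1{8x^2}(3+5x+5x^2+3x^3).
\end{gather*}

\begin{table}[h]
\caption{Coefficients of $bw$, $b$, $w$ and $1$ in the reduced integrands, to be multiplied by the stated factor. Some scaleless terms are omitted. The last column is added after integration. In the lower part, subscripts name the massless lines of the kite.}
\label{red}
\small\renewcommand{\arraystretch}{1.4}
$\begin{array}{c|c|c|cccc|c}
&b,w&\text{factor}&bw&b&w&1&\varepsilon\text{ term}\\ \hline
I_1&b_2,w_2&1&R_1&P_1/2&P_1&\frac1{8t^2}+\frac{13}{16t}&-\frac{69}{112}\\
I_2&b_1,w_2&1&R_2&P_2&\rho R_2&\rho P_2&\frac7{40}\\
I_3&b_2,w_2&1&R_3&P_3/2&P_3&-\frac1{16t}&\frac{69}{112}\\
I_4&b_2,w_2&1&R_4&P_4/2&P_4&0&-\frac{29}{35}\\
I_5&b_2,w_1&1&R_2&\rho R_2&2P_2&2\rho P_2&\frac3{10}\\
I_6&b_1,w_1&1&R_6&P_6&P_6&4/t^2&-\frac1{12}\\ \hline
{[D_1^3]}&b_2,w_2&\frac1{8t}&24-16x+3x^2&12-3x&24-6x&14&\frac1{12}\\
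{[D_1^3]_5}&b_1,w_2&\frac1{8xt}&t^2(3x-4)&5+6x-3x^2&4+9x-3x^2&3x-5&\frac1{12}\\
{[D_3^3]_1}&b_2,w_1&\frac1{8xt}&t^2(3x-4)&4+9x-3x^2&2+12x-6x^2&14x-2&\frac1{12}\\
{[D_2^3]_1}&b_1,w_2&\frac1{8xt}&t^2(3x-4)&-3t^2&4+9x-3x^2&11x+3&\frac1{12}\\
{[D_2^3]_{14}}&b_1,w_1&\frac1{8x^2t}&t^2(3x^2+2x+3)&-3t^2(x+1)&-3t^2(x+1)&11x^2-2x+3&\frac1{12}\\
{[y_1^3]_{135}}&b_1,w_1&\frac1{8x^2t}&3t^4&(x+1)(8x-3t^2)&(x+1)(8x-3t^2)&3t^2-4x&\frac1{12}
\end{array}$
\end{table}

Applying Table~\ref{int}, we obtain
\begin{align}
I_1&=\tfrac1{32}(675\ell-729L+189U)-\tfrac{11281}{672}S-\tfrac{1079}{4704},&
I_2&=\tfrac{27}5\ell-\tfrac{23}5\Lambda-\tfrac{62}{25},\nonumber\\
I_3&=-\tfrac1{32}(729V+27U+27\ell)+\tfrac{3623}{672}S-\tfrac{4401}{3920},&
I_4&=\tfrac{338}{105}S-2U'-4L+\tfrac{3467}{1225},\nonumber\\
I_5&=\tfrac{297}{80}\ell-\tfrac85\Lambda-\tfrac{923}{100},&
I_6&=-\tfrac{32}{15}S''+\tfrac{57}{50}.
\label{Is}
\end{align}

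\emph{Kite numerators.} Label the momenta by $k_0=p=k_1+k_2=k_3+k_4$ and $k_5=k_1-k_3$. A massive line has $M^e=n(k_e)$ and denominator $D_e=k_e^2-1$. A massless line has $M^e=c(k_e)$ and denominator $y_e=k_e^2$. The numerator is
\begin{equation}
\mathcal N=\epsilon_{iab}\,\epsilon_{jcd}\,\epsilon_{a'c's}\,\epsilon_{b'd's'}\,
M^0_{ij}M^1_{a'a}M^2_{b'b}M^3_{cc'}M^4_{dd'}M^5_{s's}.
\label{N}
\end{equation}
Let $[P]$ be the two-loop integral of $P$ divided by the five internal denominators. Write $K=[\mathcal N]$, with a subscript naming the massless lines. The symmetry factor, the colour factor and the external projector each supply $\frac12$. Summing over the allowed assignments of fields gives
\begin{equation}
\Pi_2^{\rm kite}=-\tfrac18v^4K+\tfrac18v^2(K_5+4K_1)-\tfrac14(K_{14}+K_{135}).
\label{kite}
\end{equation}

The contraction (\ref{N}) has the symmetry of a tetrahedron, with opposite edges $(0,5)$, $(1,4)$, $(2,3)$ and vertices $012$, $034$, $135$, $245$. Its expansion is shortened by the Ward identity
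\[
n(k_3)\,c(k_1-k_3)\,n(k_1)=D_1n(k_3)-D_3n(k_1),
\]
which handles the terms $k_ek_e^T$. Terms odd in $p\cdot k_1\times k_3$ integrate to zero. We also drop a monomial if contracting the lines that occur in it shrinks a closed loop or turns a massless line into a tadpole. Such a monomial is scaleless or contains the vanishing external denominator.

With all lines massive, the result is
\begin{align}
16\mathcal N={}&329+\sum_{\rm edges}(78D-21D^2+14D^3)-\sum_{\rm adjacent}DD'\left(51+21(D+D')\right)\nonumber\\
&+\sum_{\rm opposite}DD'\left(304+(36+4DD')(D+D')-22(D^2+D'^2)-27DD'\right)\nonumber\\
&+\sum_{\rm vertices}DD'D''\left(5(D+D'+D'')-22\right)\nonumber\\
&+\sum_{\rm paths}DD'D''\left(27(D+D')-5D''-4DD'-16\right).
\label{N0}
\end{align}
The last sum runs over the twelve open chains of three edges, with $D''$ on the middle edge.

For the other cases, let $i$ run over $1,\dots,4$, and put $y=y_5$ and $z=y_0$. With line 5 massless,
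\begin{align}
4\mathcal N={}&y\left(54-18y+3y^2+D_0(6+21y-4y^2)+D_0^2(10-8y+y^2)+D_0^3(y-6)\right)\nonumber\\
&+\sum_iD_i\left(9y-\tfrac92y^2-\tfrac92yD_i+3D_i^2+yD_0(\tfrac92y-8)+yD_0^2(7-y)-D_0D_i(8+\tfrac y2)\right)\nonumber\\
&+\sum_{(1,3),(2,4)}DD'\left(y^2-9y+(y-3)(D+D')\right)\nonumber\\
&+\sum_{(1,4),(2,3)}DD'\left(27+6y-y^2+(\tfrac32+3y)(D+D')-2(D^2+DD'+D'^2)\right).
\label{N1}
\end{align}
With lines 0 and 5 massless,
\begin{align}
4\mathcal N={}&yz(4-y)(4-z)(y+z)+\sum_{(1,4),(2,3)}DD'\left(16+6(D+D')-\tfrac12(D-D')^2\right)\nonumber\\
&+\sum_iD_i\left(2D_i^2+8D_i-6(y+z)D_i+yz(4y+4z-8+\tfrac12D_i-yz)\right).
\label{N2}
\end{align}
With lines $1,3,5$ massless, and $r,s$ running over these lines,
\begin{align}
4\mathcal N={}&16\sum_{r<s}y_ry_s+\sum_r(2y_r^3-8y_r^2)-2\sum_{r\ne s}y_r^2y_s+y_1y_3y_5\Big(\tfrac12\sum_ry_r-8\Big)\nonumber\\
&-\sum_{\rm opposite}y_rD\left(2y_r+4D+\tfrac12y_rD+D^2\right).
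\label{N3}
\end{align}
For $K_1$ and $K_{14}$, relabel $(0,1,2,3,4,5)\to(4,0,3,2,5,1)$ in (\ref{N1}) and (\ref{N2}). In every case one then sets $D_0=0$.

As a test, take $k_4=(1,0,0)$ and $k_3=-k_2=(0,1,0)$. Direct evaluation of (\ref{N}) gives $29$, $16$ and $8$, in agreement with (\ref{N0}), (\ref{N1}) and (\ref{N2}). When all $k_e^2=1$, a sum over helicities gives $\frac{23}8$, in agreement with (\ref{N3}).

\emph{Kite integrals.} Every monomial except the constant in (\ref{N0}) cancels a line. If line 5 is cancelled, the integral factorises. If line 1 is cancelled, lines 2 and 5 form a bubble of momentum $k=k_4$, and the remaining powers of $k_1^2$ are reduced with
\[
k_1^2=1+k_2^2-\frac{2(p\cdot k)(k_2\cdot k)}x-2p_\perp\cdot k_{2\perp}.
\]
The product $p_\perp\cdot k_{2\perp}$ averages to zero, and its square averages to $\frac{1+\varepsilon}2p_\perp^2k_{2\perp}^2$. The other outer lines follow by reflection. The square is needed only in the six cases in the lower part of Table~\ref{red}.

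Up to reflections, the values for massive lines are
\begin{gather*}
[1]=H,\quad[D_5]=B^2,\quad[D_5^2]=\tfrac12B^2+2B,\quad[D_5^3]=\tfrac{11}8B^2+\tfrac92B+\tfrac72,\\
[D_1]=V,\quad[D_1^2]=\tfrac12(V+U-S)+B,\quad[D_1^3]=\tfrac18(11V+9U-9S)+\tfrac94B+\tfrac{13}{12},\\
[D_1D_2]=[D_1D_5]=[D_1^2D_5]=B,\quad[D_1^2D_2]=[D_1D_5^2]=B+1,\\
[D_1D_3]=U,\quad[D_1^2D_3]=U+1,\quad[D_1D_4]=S,\quad[D_1^2D_4]=\tfrac13S+1,\\
[D_1^3D_4]=\tfrac{23}{15}S+\tfrac{88}{75},\quad[D_1^2D_4^2]=\tfrac{106}{75}-\tfrac35S,\quad[D_1^3D_4^2]=\tfrac{8059}{3675}-\tfrac{53}{105}S .
\end{gather*}
The monomials in three different lines give $1$, or $2$ if the middle edge of a path is squared. On writing $y_e=1+D_e$ after the cancellation, this list also covers all terms in which every massless line is cancelled.

The remaining terms of $K_5$ are
\begin{gather*}
[D_1^3]=L-\tfrac\ell2+\tfrac13,\quad[D_1^2D_3]=U',\quad[D_1D_4]=S',\quad[D_1^2D_4]=\tfrac13(1-\Lambda),\\
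[D_1^3D_4]=\tfrac95\ell-\tfrac{23}{15}\Lambda-\tfrac{77}{75},\quad[D_1^2D_4^2]=\tfrac{19}{15}\Lambda-\tfrac9{10}\ell+\tfrac{76}{75}.
\end{gather*}
Those of $K_1$, with $j=2,3,5$, are
\begin{gather*}
[D_5^3]=B_0+\tfrac54B+\tfrac32,\quad[D_3^3]=B_0+\tfrac\ell8+\tfrac{11}6,\quad[D_2^3]=\tfrac73-\tfrac\ell2,\quad[D_4D_j^2]=1,\\
[D_3^2D_5]=[D_3D_5^2]=B_0,\quad[D_2D_3]=S',\quad[D_2D_3^2]=\tfrac13(1-\Lambda),\quad[D_2^2D_3]=\tfrac13(1+2\Lambda),\\
[D_2D_3^3]=\tfrac95\ell-\tfrac{23}{15}\Lambda-\tfrac{77}{75},\quad[D_2^3D_3]=[D_2D_3^3]+\Lambda,\quad[D_2^2D_3^2]=\tfrac4{15}\Lambda-\tfrac9{10}\ell+\tfrac{76}{75}.
\end{gather*}
Those of $K_{14}$ are
\begin{gather*}
[D_5^2]=\tfrac12,\quad[D_5^3]=\tfrac32,\quad[D_2^2]=[y_1D_j^2]=[y_4D_j^2]=1,\quad[D_2^3]=\tfrac43,\quad[D_2D_3]=S'',\\
[D_2^2D_3]=-\tfrac13(2S''+1),\quad[D_2^3D_3]=\tfrac8{15}S''+\tfrac{28}{75},\quad[D_2^2D_3^2]=\tfrac{16}{15}S''+\tfrac{12}{25}.
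\end{gather*}
Those of $K_{135}$ are
\begin{gather*}
[y_5^2]=2B_0-\tfrac12,\quad[y_5^3]=4B_0-\tfrac12,\quad[y_1^2]=[y_1y_5]=B_0,\quad[y_1^3]=2B_0+\tfrac13,\\
[y_1^2y_5]=[y_1y_5^2]=2B_0,\quad[y_1y_3]=U',\quad[y_1^2y_3]=2U',\quad[D_2y_3^2]=\tfrac23(2S''+1),\\
[D_2^2y_3]=-\tfrac13(2S''+1),\quad[D_2^3y_3]=\tfrac8{15}S''+\tfrac{28}{75},\quad[D_2^2y_3^2]=-\tfrac85S''-\tfrac{64}{75}.
\end{gather*}
Substituting in (\ref{N0})--(\ref{N3}), we find that $B_0$ drops out, and
\begin{align}
K&=\tfrac{329}{16}H+\tfrac{347}{64}(B^2+4V)-\tfrac{165}{16}(U+3B)+\tfrac{55061}{1680}S-\tfrac{37}{48}-\tfrac{149}{4900},\nonumber\\
4K_5&=\tfrac{297}8B^2-\tfrac{184}5\Lambda+\tfrac{999}{20}\ell-\tfrac{2167}{50},\nonumber\\
4K_1&=\tfrac{297}8V+\tfrac{16589}{840}S-\tfrac{57}8U-\tfrac{229}{10}\Lambda+\tfrac{1149}{40}\ell-\tfrac{87683}{2940},\nonumber\\
4K_{14}&=\tfrac{256}{21}S+\tfrac{128}{15}S''+\tfrac{86}{25}-\tfrac{1696}{735},\nonumber\\
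4K_{135}&=8U'+\tfrac8{15}S''-\tfrac{14}{25}.
\label{Ks}
\end{align}

\emph{The sum.} Equations (\ref{ins}), (\ref{Is}), (\ref{kite}) and (\ref{Ks}) give
\begin{align}
\Pi_2={}&\tfrac1{240}(v^2-4)(21v^2-64)\,\Lambda-\tfrac{16}5L-\tfrac{37}{150}\nonumber\\
&+v^2\left(\tfrac{513}{32}V+\tfrac{297}{256}B^2+\tfrac{189}{128}\ell-\tfrac{109}{160}L-\tfrac{3583}{4800}\right)\nonumber\\
&+v^4\left(-\tfrac{329}{128}H-\tfrac{347}{512}(B^2+4V)-\tfrac{903}{256}\ell+\tfrac{3837}{640}L+\tfrac{23}{400}\right).
\end{align}

The calculation was done by hand, and it satisfies two constraints that were not imposed on it.

First, all eleven contributions are ultraviolet divergent, but their sum is finite at the Yang-Mills value $v=2$. This agrees with the two-loop finiteness shown in \cite{gmr}.

Second, only massive states should contribute to physical discontinuities \cite{pr}, so the logarithms from three-particle cuts through massless lines must cancel. The rows $b_1w_2$ and $b_2w_1$ of Table~\ref{int} contribute $567\ell$ times $\frac1{10}$, $\frac1{20}$, $\frac1{80}$, $\frac1{80}$ to $4K_5$, $4K_1$, $I_2$, $I_5$. The weights of these in $\Pi_2$ are $v^2$ times $\frac1{32}$, $\frac18$, $-\frac12$, $-\frac14$, and the sum vanishes. The row $b_1w_1$ contributes $\frac{128}{15}L$ to each of $4K_{14}$ and $4K_{135}$, and $-\frac{32}{15}L$ to $I_6$. These cancel as well.

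At $v=2$,
\[
\Pi_2=-\tfrac{329}8H+\tfrac{83}4V-\tfrac{397}{64}B^2-\tfrac{1617}{32}\ell+90L-\tfrac{37}{16}.
\]
Inserting this and (\ref{one}) in (\ref{shift}), we arrive at
\begin{equation}
a_2=\frac{329}8H-\frac{83}4V-\frac{203}{16}\ln^23+\frac{627}8\ln3-90\ln2-\frac74\approx1.094,
\label{a2}
\end{equation}
with $V$ and $H$ given by (\ref{V}) and (\ref{H}).

Since $a_1$ and $a_2$ are real and positive, the gap equation (\ref{gap}) has exactly one positive solution:
\begin{equation}
m=\frac{a_1+\sqrt{a_1^2+4a_2}}4\,\frac{g_3^2N}{2\pi}\approx1.759\,\frac{g^2N}{2\pi}T .
\label{mass}
\end{equation}

\section{Discussion}

We quote all masses in units of $g_3^2N/2\pi$. At one loop, parity-even schemes give $1.192$ (Alexanian and Nair \cite{an}), $0.894$ (Buchm\"uller and Philipsen \cite{bp}) and $0.780$ (Cornwall \cite{cornwall}). The mass term of Jackiw and Pi gives a complex value \cite{jp}.

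Eberlein \cite{eberlein} extended the scheme of \cite{bp} to two loops. Bieletzki, Lessmeier, Philipsen and Schr\"oder \cite{blps} corrected that calculation and obtained $1.03$ after minimal subtraction, a $15\%$ increase. Their value runs from $1.06$ to $0.95$ as the renormalisation scale goes from $0.1\,g_3^2N$ to $10\,g_3^2N$. A three-loop gap equation for the spontaneously broken theory is the subject of the thesis \cite{sangel}.

Our result (\ref{mass}) raises the value $1.604$ of \cite{vhh} by $9.7\%$. As far as we know, it is the first solution of a gauge-invariant magnetic gap equation beyond one loop that needs no ultraviolet subtraction. It is also insensitive to whether the condition is imposed on $M$ or on $M^2$. Squaring (\ref{eta}), truncating at order $\eta^2$ and setting $\eta=1$ gives
\[
M^2=(a_1^2+2a_2)\left(\frac{g_3^2N}{4\pi}\right)^2 .
\]
The trial mass has dropped out, and the resulting value $1.766$ is within $0.4\%$ of (\ref{mass}).

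These features do not prove that the resummation converges. At the solution $u\approx0.28$ is a fixed number, and no parameter suppresses higher orders \cite{jp}. The Hamiltonian analysis of Karabali, Kim and Nair gives a mass of $1$ \cite{kkn}, and Philipsen's lattice determination for SU(2) gives $1.13(6)$ \cite{philipsen}. The two-loop term moves the Chern-Simons estimate away from both. The excess over the parity-even schemes noted in \cite{vhh} therefore survives at second order. The two schemes receive corrections of only $10\%$ and $15\%$, yet still differ by a factor of $1.7$. A small two-loop correction is thus not, by itself, a reliable error estimate for a magnetic gap equation.

Equation (\ref{a2}) also has a meaning independent of any resummation. At Chern-Simons level $k=4\pi m/g_3^2$ the expansion parameter is $u=N/k$, and for $k\gg N$ the gluon mass is
\[
M=\frac{g_3^2}{4\pi}\left(k+3.208\,N+1.094\,\frac{N^2}k+\dots\right).
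\]
This is the weak-coupling counterpart of the strong-coupling formula $M=g_3^2(k+2N)/4\pi$ of \cite{kkn2}, and it gives a second-order test for non-perturbative treatments of the theory.

\end{document}
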